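\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Envy-Free Cake-Cutting for Five Agents by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Five agents with monotone Lipschitz valuations wish to divide a cake into five intervals so that nobody envies anybody else by more than $\eps$. Two recent papers, one by Filos-Ratsikas, Hollender, Latifian and Tyrovolas and one by Mackenzie and Suzuki, show that such a division can be found with $\OO(\log^3(1/\eps))$ value queries.

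We give a short, self-contained proof of this theorem, which also lowers the bound to $\OO(\log^2(1/\eps))$. Once one cut is fixed, a natural rule for adjusting the other three, namely shrinking the pieces that are in high demand, is a contraction in the $\ell_1$ norm. Its fixed point can be located by querying medians, and a binary search for the remaining cut completes the algorithm.
\end{abstract}

{\small
\paragraph{AI usage disclosure.} This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.
\par}

\section{Introduction}

Fair division asks how to share a resource among people who value its parts differently. In cake cutting~\cite{Steinhaus48}, the resource is the interval $[0,1]$, and one of the most studied goals is \emph{envy-freeness}: nobody should wish to trade her share for another. We consider the version in which the whole cake is handed out and every share is a single interval.

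Under mild assumptions, such an allocation exists for any number of agents~\cite{Stromquist80,Woodall80,Su99}. From three agents on, however, no finite protocol always finds one exactly~\cite{Stromquist08}. One therefore tolerates an additive envy of $\eps$, and asks for algorithms whose number of queries is polynomial in $\log(1/\eps)$.

For monotone Lipschitz valuations, Deng, Qi and Saberi~\cite{DQS12} gave an algorithm for three agents that makes $\OO(\log^2(1/\eps))$ value queries, and Hollender and Rubinstein~\cite{HR25} gave one for four agents that makes $\OO(\log^3(1/\eps))$. The case of five agents was settled in November 2026, independently by Mackenzie and Suzuki~\cite{MS26} and by Filos-Ratsikas, Hollender, Latifian and Tyrovolas~\cite{FHLT26}. Both algorithms make $\OO(\log^3(1/\eps))$ value queries.

\paragraph{Our contribution.}
We give a simpler proof of the five-agent theorem under the same assumptions. The resulting algorithm is deterministic and makes only $\OO(\log^2(1/\eps))$ value queries (Theorem~\ref{thm:algorithm}). The argument also reproves that an exactly envy-free allocation exists (Theorem~\ref{thm:existence}). Beyond elementary analysis, it uses only Hall's marriage theorem and Banach's contraction principle.

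\paragraph{Closest work.}
Our starting point is the proof of Filos-Ratsikas et al.~\cite{FHLT26}. From it we take the layout of the pieces around an \emph{anchor} cut, the binary search over the anchor, and the idea of balancing continuous weights on four pieces in order to verify Hall's condition. Most of the work in that paper goes into placing the other three cuts for a given anchor. Their existence is shown by nested applications of the intermediate value theorem followed by a limit. Further arguments, for valuations perturbed to be strongly monotone, give uniqueness, stability and Lipschitz dependence on the anchor. The cuts are then computed by enumerating trees of indifferences and running nested binary searches for each tree. We replace this whole development by one inequality (Lemma~\ref{lem:contraction}) and a median search (Lemma~\ref{lem:median}).

Mackenzie and Suzuki~\cite{MS26} take another route. They use order statistics of the agents' marks to build a two-parameter family of divisions in which two pieces can always be assigned, and they search this family by computing winding numbers. For monotone valuations, the search runs on perturbed piecewise-linear interpolants. Our proof needs no planar topology, and it neither perturbs nor interpolates the valuations.

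\subsection{Technical Overview}

Let each agent spread a small budget $\delta$ over the pieces that she likes best, up to an error of $\delta$. The \emph{demand} for a piece is the average amount that the agents put on it.

\paragraph{Three agents.}
Fix an anchor $m$, set aside the remainder $R=[m,1]$, and cut $[0,m]$ into two pieces of roughly equal demand. Each has demand about $\delta/2$, while a single agent accounts for at most $\delta/3$. Each piece therefore has two supporters, and whichever agent takes $R$, the other two can be served. When $m=0$ the remainder is the whole cake, and when $m=1$ it is worthless. Somewhere in between, one agent just prefers $R$ and nobody prefers it by much. The division is then almost envy-free.

\paragraph{Five agents.}
Following~\cite{FHLT26}, we now use four pieces, each with one end pinned at $0$, $m$ or $1$, together with a remainder $R$ (Figure~\ref{fig:pieces}). The same count works if every pinned piece has demand above $\delta/5$. The average demand is $\delta/4$, so there is room to spare.

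To balance the demands, subtract from the length of each piece its demand, and add back $\delta/4$. Suppose that one piece had been longer by $t$ before this step. It would have drawn some amount $s\in[0,t]$ of demand away from the others. After the step it would be longer by $t-s$, and the others would be longer by $s$ in total. Thus the step does not increase $\ell_1$ distances. Neither does moving the free ends of the first two pieces to their midpoint, so that these pieces meet. Finally, a slight damping turns the step into a contraction, and the room between $\delta/5$ and $\delta/4$ absorbs the imbalance that the damping causes.

The fixed point of this contraction exists, is unique, and is Lipschitz in $m$. It can also be approximated with $\OO(\log(1/\eps))$ queries, because one evaluation at the coordinatewise median of a set of candidates rules out a quarter of them. The binary search over $m$ contributes the second logarithm.

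\subsection{Related work}

\paragraph{Other query models and more agents.}
For additive valuations with cut queries, Mackenzie and Suzuki~\cite{MS26} obtain $\OO(\log(1/\eps))$ queries for four agents and $\OO(\log^2(1/\eps))$ for five, without a Lipschitz bound. These results are incomparable with ours. They also prove a lower bound of $\Omega(\eps^{-1/3})$ for seven or more agents. The case of six agents is left open there, and we do not address it.

\paragraph{Demands and matchings.}
The use of Hall's theorem for connected divisions goes back to Woodall~\cite{Woodall80}, and continuous demands drive the algorithms for three groups in~\cite{IM21,HLS23}. Meunier and Su~\cite{MS19} prove the existence of divisions that can be assigned whichever agent leaves. Our weights are the Euclidean projection onto a simplex, also known as sparsemax~\cite{MA16}, where~\cite{FHLT26} uses exponential weights. The adjustment rule is a form of t\^atonnement for gross substitutes~\cite{ABH59}. Its analysis is an instance of an observation of Crandall and Tartar~\cite{CT80}: a map that preserves order and sums is nonexpansive in $\ell_1$.

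\paragraph{Fixed points of contractions.}
Chen, Li and Yannakakis~\cite{CLY24} find fixed points of $\ell_\infty$ contractions by discarding a constant fraction of the candidates with each query. Haslebacher, Lill, Schnider and Weber~\cite{HLSW25} extend this to every $\ell_p$ norm, using a centerpoint theorem derived from Brouwer's theorem. Lemma~\ref{lem:median} is essentially a special case of their result, and its proof follows the same scheme. We include the proof because in three dimensions the coordinatewise median can replace the centerpoint. A related halving argument in two dimensions appears in~\cite{CLY26}. Aziz~\cite{Aziz26} uses coordinatewise medians to discard candidate assignments in a protocol for disconnected shares.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $t^+=\max(t,0)$. The norm $\norm{y}=\sum_k\abs{y_k}$ is always the $\ell_1$ norm.

Each agent $i\in[5]$ has a valuation $v_i\colon[0,1]^2\to[0,1]$. Her value for the piece $P=[a,b]$ is $v_i(P)=v_i(a,b)$, which is zero whenever $a\ge b$. As in~\cite{FHLT26}, we make two assumptions.
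\begin{itemize}
\item The valuations are \emph{monotone}: enlarging an interval never lowers its value.
\item They are \emph{$L$-Lipschitz} for a known $L\ge1$: $\abs{v_i(a,b)-v_i(a',b')}\le L(\abs{a-a'}+\abs{b-b'})$.
\end{itemize}

\begin{definition}
A \emph{division} consists of the five intervals determined by cuts $0\le c_1\le c_2\le c_3\le c_4\le1$. An \emph{allocation} gives each agent $i$ a different piece $A_i$ of a division, so it is always complete and connected. It is \emph{$\eps$-envy-free} if $v_i(A_i)\ge v_i(A_j)-\eps$ for all $i,j\in[5]$, and \emph{envy-free} if this holds with $\eps=0$.
\end{definition}

\paragraph{Query complexity.}
A \emph{value query} specifies $i$, $a$ and $b$, and returns $v_i(a,b)$. The algorithm has no other access to the valuations.

\paragraph{Normalization.}
Dividing the valuations and $\eps$ by $L$, we assume that $L=1$. We also assume that $v_i(0,1)>0$ for some $i$. Five queries test this, and if it fails, then all values are zero and every allocation is envy-free.

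\paragraph{Endpoints outside the cake.}
We allow a piece $[a,b]$ to have arbitrary real endpoints, and evaluate it after moving each endpoint to the nearest point of $[0,1]$. On all of $\RR^2$, the function $v_i(a,b)$ is then nonnegative, $1$-Lipschitz, nonincreasing in $a$, nondecreasing in $b$, and zero when $a\ge b$. A piece is \emph{worthless} if every agent values it at zero.

\section{Existence Proof for Five Agents}
\label{sec:existence}

We first construct the contraction and use it to prove existence. The algorithm will rest on the same lemmas.

\begin{theorem}\label{thm:existence}
Any five agents with monotone Lipschitz valuations have an envy-free allocation of the whole cake into connected pieces.
\end{theorem}

Fix $\delta\in(0,1)$ and put $\gamma=\delta/24$. An \emph{anchor} $m\in[0,1]$ and a vector of lengths $x\in\RR^4$ determine four pieces and a remainder:
\begin{gather*}
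P_1=[0,x_1],\qquad P_2=[m-x_2,m],\qquad P_3=[m,m+x_3],\qquad P_4=[1-x_4,1],\\
R=[m+x_3,1-x_4].
\end{gather*}
For now, the lengths may be negative and the pieces may overlap.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.2cm,y=1cm,font=\small]
\foreach \a/\b/\j in {0/2.3/1,2.3/4.1/2,4.1/5.9/3,8.2/10/4}{
  \draw[fill=black!10] (\a,0) rectangle (\b,0.6);
  \node at ({(\a+\b)/2},0.3) {$P_{\j}$};
}
\draw (5.9,0) rectangle (8.2,0.6);
\node at (7.05,0.3) {$R$};
\foreach \p/\lab in {0/0,4.1/m,10/1}{
  \draw[very thick] (\p,0) -- (\p,0.8) node[above] {$\lab$};
}
\node[below] at (2.3,0) {$(m+z_1)/2$};
\node[below] at (5.9,0) {$m+z_2$};
\node[below] at (8.2,0) {$1-z_3$};
\end{tikzpicture}
\caption{The layout of~\cite{FHLT26} in our coordinates. Each shaded piece has one end pinned at $0$, $m$ or $1$. The contraction moves the three cuts labelled below the cake.}
\label{fig:pieces}
\end{figure}

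\begin{definition}
The \emph{weights} of agent $i$ are
\[
w_{ij}=\bigl(v_i(P_j)-\theta_i\bigr)^+\qquad(j\in[4]),
\]
where the threshold $\theta_i\in\RR$ is chosen so that $\sum_{j}w_{ij}=\delta$. The \emph{demand} for $P_j$ is $D_j=\frac15\sum_{i}w_{ij}$, and we write $D(m,x)=(D_1,D_2,D_3,D_4)$.
\end{definition}

The threshold exists and is unique, because $\sum_j(v_i(P_j)-\theta)^+$ is continuous in $\theta$ and decreases strictly from $+\infty$ until it reaches $0$. Note that the four demands sum to $\delta$.

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item[(a)] If $w_{ij}>0$, then $v_i(P_j)\ge v_i(P_k)-\delta$ for all $k\in[4]$.
\item[(b)] If $P_j$ is worthless, then $D_j\le D_k$ for all $k\in[4]$, and hence $D_j\le\delta/4$.
\item[(c)] Suppose that $v_i(P_j)$ rises by $t\ge0$ while the other three values of agent $i$ stay fixed. Then $w_{ij}$ rises by some $s\in[0,t]$, and her other three weights weakly fall, by $s$ in total.
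\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $v_i(P_j)>\theta_i$ and $v_i(P_k)-\theta_i\le w_{ik}\le\delta$. For (b), values are nonnegative, so $w_{ij}\le w_{ik}$ for every $i$. For (c), the weights computed with the old threshold now sum to at least $\delta$, so the threshold does not fall. Hence $w_{ij}$ rises by at most $t$ and no other weight rises. The claim follows because the total remains $\delta$.
\end{proof}

We want $P_1$ and $P_2$ to meet, which leaves three degrees of freedom. For $z\in\RR^3$, let
\[
x(m,z)=\Bigl(\frac{m+z_1}{2},\ \frac{m-z_1}{2},\ z_2,\ z_3\Bigr).
\]
The pieces $P_1,P_2,P_3,R,P_4$ are then delimited by the \emph{cuts of $(m,z)$}, namely
\[
\frac{m+z_1}{2},\qquad m,\qquad m+z_2,\qquad 1-z_3 .
\]
If $(m,z)$ is replaced by $(m',z')$, each cut moves by at most $\abs{m-m'}+\norm{z-z'}$. So for each of the five pieces $P$, its new version $P'$, and every agent $i$,
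\begin{equation}\label{eq:values}
\abs{v_i(P)-v_i(P')}\le 2\bigl(\abs{m-m'}+\norm{z-z'}\bigr).
\end{equation}

\begin{definition}
For an anchor $m$, the \emph{adjustment map} $F_m\colon\RR^3\to\RR^3$ is
\[
F_m(z)=\frac{1}{1+\gamma}\Bigl(z_1-D_1+D_2,\ \ z_2-D_3+\frac\delta4,\ \ z_3-D_4+\frac\delta4\Bigr),
\]
where the demands are those at anchor $m$ and lengths $x(m,z)$.
\end{definition}

The next inequality is the main step of the proof.

\begin{lemma}\label{lem:contraction}
For all $m,m'\in[0,1]$ and $z,z'\in\RR^3$,
\[
(1+\gamma)\,\norm{F_m(z)-F_{m'}(z')}\le\norm{z-z'}+16\,\abs{m-m'}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to treat the cases $m=m'$ and $z=z'$.

Suppose that $m=m'$, and let $G(x)=x-D(m,x)$ for $x\in\RR^4$. Increase one length $x_j$ by $t\ge0$. Each agent's value for $P_j$ rises by an amount in $[0,t]$, and her values for the other three pieces are unchanged. Averaging Lemma~\ref{lem:weights}(c) over the agents, we see that $D_j$ rises by some $s\in[0,t]$ and that the other demands weakly fall, by $s$ in total. Thus $G(x)$ moves by $(t-s)+s=t$ in norm. Changing one coordinate at a time gives
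\[
\norm{G(x)-G(x')}\le\norm{x-x'}\qquad\text{for all }x,x'\in\RR^4 .
\]
Now let $\pi(y)=(y_1-y_2,y_3,y_4)$, so that
\[
(1+\gamma)F_m(z)=\pi\bigl(G(x(m,z))\bigr)+(0,\delta/4,\delta/4).
\]
The map $z\mapsto x(m,z)$ preserves distances, and neither $G$ nor $\pi$ increases them. This proves the first case.

Suppose that $z=z'$. By~\eqref{eq:values}, each of an agent's four values changes by at most $2\abs{m-m'}$. Make these four changes one at a time. By Lemma~\ref{lem:weights}(c), each of them moves her vector of weights by at most $4\abs{m-m'}$ in norm. Hence $D$ moves by at most $16\abs{m-m'}$. The same bound holds for $(1+\gamma)F_m(z)=z-\pi(D)+(0,\delta/4,\delta/4)$.
\end{proof}

In particular, $F_m$ is a contraction of $\RR^3$. By Banach's principle it has a unique fixed point, which we denote by $z(m)$. Written out, the equation $F_m(z)=z$ reads
\begin{equation}\label{eq:fixed}
\gamma z_1=D_2-D_1,\qquad \gamma z_2=\frac\delta4-D_3,\qquad \gamma z_3=\frac\delta4-D_4 .
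\end{equation}

\begin{lemma}\label{lem:range}
The fixed point $z=z(m)$ satisfies $\abs{z_1}\le m$ and $z_2,z_3\in[0,6]$.
\end{lemma}

\begin{proof}
We combine~\eqref{eq:fixed} with Lemma~\ref{lem:weights}(b). If $z_1<-m$, then $P_1$ is worthless, so $\gamma z_1=D_2-D_1\ge0$, a contradiction. Symmetrically, $z_1>m$ would make $P_2$ worthless and force $z_1\le0$. If $z_2<0$, then $P_3$ is worthless, so $\gamma z_2=\delta/4-D_3\ge0$, again a contradiction. Moreover, $D_3\ge0$ gives $z_2\le\delta/(4\gamma)=6$. The same reasoning applies to $z_3$ and $P_4$.
\end{proof}

It remains to choose the anchor. For the pieces of $(m,z)$, we measure the appeal of the remainder by
\[
\Phi(m,z)=\max_{i\in[5]}\Bigl(v_i(R)-\max_{j\in[4]}v_i(P_j)\Bigr),
\qquad\text{and we set}\qquad
\varphi(m)=\Phi(m,z(m)).
\]
It follows from~\eqref{eq:values} that
\begin{equation}\label{eq:Phi}
\abs{\Phi(m,z)-\Phi(m',z')}\le4\bigl(\abs{m-m'}+\norm{z-z'}\bigr).
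\end{equation}

\begin{lemma}\label{lem:hall}
If $\varphi(m)>0$, then the cuts of $(m,z(m))$ form a division, and this division has a $(\delta+\varphi(m))$-envy-free allocation.
\end{lemma}

\begin{proof}
Write $z=z(m)$. Some agent values $R$ positively, so $m+z_2<1-z_3$. Together with Lemma~\ref{lem:range}, this shows that the cuts are in order and lie in $[0,1]$. In particular, $\abs{z_1},z_2,z_3\in[0,1]$. By~\eqref{eq:fixed}, both $D_3$ and $D_4$ lie in $[\delta/4-\gamma,\delta/4]$. Hence $D_1+D_2\ge\delta/2$, while $\abs{D_1-D_2}\le\gamma$. Therefore
\[
D_j\ge\frac\delta4-\gamma=\frac{5\delta}{24}>\frac\delta5\qquad\text{for all }j\in[4].
\]
Each agent contributes $\delta/5$ to the total demand. So, for every nonempty $S\subseteq\{P_1,\dots,P_4\}$, at least $\abs S+1$ agents put positive weight on some piece in $S$.

Say that an agent \emph{accepts} a piece if she values it within $\delta+\varphi(m)$ of the best of all five pieces. No agent values $R$ more than $\varphi(m)$ above her best $P_j$. By Lemma~\ref{lem:weights}(a), each agent therefore accepts every piece on which she puts positive weight. The count above now gives Hall's condition for both $S$ and $S\cup\{R\}$, for every nonempty $S$. The condition also holds for $\{R\}$, since an agent who attains the maximum in $\Phi(m,z)$ accepts $R$. By Hall's theorem, the five pieces can be given to distinct agents who accept them.
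\end{proof}

\begin{lemma}\label{lem:phi}
The function $\varphi$ is $(68/\gamma)$-Lipschitz, and $\varphi(0)>0\ge\varphi(1)$.
\end{lemma}

\begin{proof}
Applied to two fixed points, Lemma~\ref{lem:contraction} gives $\gamma\norm{z(m)-z(m')}\le16\abs{m-m'}$. By~\eqref{eq:Phi}, the Lipschitz constant of $\varphi$ is at most $4(1+16/\gamma)\le68/\gamma$.

For $m=0$ and $z=0$, all four pieces $P_j$ are worthless, so all demands equal $\delta/4$ and~\eqref{eq:fixed} holds. Thus $z(0)=0$, the remainder is $[0,1]$, and $\varphi(0)=\max_iv_i(0,1)>0$. For $m=1$, the remainder $[1+z_2,1-z_3]$ at the fixed point is worthless by Lemma~\ref{lem:range}, so $\varphi(1)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:phi} and the intermediate value theorem, some anchor $m$ satisfies $0<\varphi(m)\le\delta$. Lemma~\ref{lem:hall} then gives a $2\delta$-envy-free allocation. Let $\delta\to0$ along a sequence on which the assignment of pieces to agents is constant and the four cuts converge. The valuations are continuous, so the limit is envy-free.
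\end{proof}

\section{An Efficient Algorithm for Five Agents}
\label{sec:algorithm}

We now turn the existence proof into an algorithm.

\begin{theorem}\label{thm:algorithm}
There is a deterministic algorithm that, given $\eps\in(0,1/2]$ and five monotone $1$-Lipschitz valuations, finds an $\eps$-envy-free allocation of the whole cake into connected pieces using $\OO(\log^2(1/\eps))$ value queries.
\end{theorem}

For $L$-Lipschitz valuations the bound becomes $\OO(\log^2(L/\eps))$. The only missing ingredient is a fast way to approximate $z(m)$.

\begin{lemma}\label{lem:median}
Let $\gamma,\eta\in(0,1/2]$. Suppose that $F\colon\RR^3\to\RR^3$ satisfies $\norm{F(z)-F(z')}\le\norm{z-z'}/(1+\gamma)$ for all $z,z'$, and that its fixed point $z^*$ lies in $[-8,8]^3$. Then a point within distance $\eta$ of $z^*$ can be found deterministically with $\OO(\log(1/(\gamma\eta)))$ evaluations of $F$.
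\end{lemma}

\begin{proof}
Let $h=\gamma^2\eta/16$. We maintain a set $K$ of candidates. Initially, $K$ is a uniform grid of $\OO(h^{-3})$ points that comes within distance $h$ of every point of $[-8,8]^3$. While $K$ is nonempty, we perform the following round.
\begin{enumerate}
\item Let $c$ be a coordinatewise median of $K$. That is, for each $k\in[3]$, at least half of the $y\in K$ have $y_k\le c_k$, and at least half have $y_k\ge c_k$. Evaluate $e=F(c)-c$.
\item Say that $y$ is \emph{behind} in coordinate $k$ if $(y_k-c_k)e_k\le0$. Delete $y$ from $K$ if the sum of $\abs{e_k}$ over the coordinates in which $y$ is behind is at least $\norm e/2$.
\end{enumerate}
When $K$ is empty, we output the queried point $c$ with the smallest value of $\norm{F(c)-c}$.

\emph{Number of rounds.} In each coordinate, at least half of the candidates are behind. If $\abs{e_k}\ge\norm e/2$ for some $k$, then at least half are therefore deleted. Otherwise, any two coordinates carry more than half of $\norm e$, so every candidate that is behind in at least two coordinates is deleted. Let $f$ be the fraction of such candidates. On average a candidate is behind in at least $3/2$ coordinates, so $3f+(1-f)\ge3/2$, which gives $f\ge1/4$. Every round thus deletes at least a quarter of $K$, and there are $\OO(\log(1/h))$ rounds.

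\emph{Accuracy.} Let $y$ be a grid point with $\norm{y-z^*}\le h$, and consider the round that deletes it. The difference $\abs{c_k+e_k-y_k}-\abs{c_k-y_k}$ equals $\abs{e_k}$ if $y$ is behind in coordinate $k$, and is at least $-\abs{e_k}$ otherwise. Summing over $k$ gives $\norm{F(c)-y}\ge\norm{c-y}$. Consequently,
\[
\norm{c-z^*}\le\norm{F(c)-z^*}+2h\le\frac{\norm{c-z^*}}{1+\gamma}+2h,
\]
and so $\norm{c-z^*}\le4h/\gamma$. For every $z$, the contraction property and the triangle inequality give
\[
\frac\gamma2\,\norm{z-z^*}\le\norm{F(z)-z}\le2\,\norm{z-z^*}.
\]
By the upper bound, $\norm{F(c)-c}\le8h/\gamma$, and the output does at least as well. By the lower bound, the output is within $16h/\gamma^2=\eta$ of $z^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Use the construction of Section~\ref{sec:existence} with $\delta=\eps/5$. One evaluation of $F_m$ takes $20$ value queries. By Lemmas~\ref{lem:contraction}, \ref{lem:range} and~\ref{lem:median}, for any anchor $m$ we can find a point $\tilde z(m)$ within $\delta/4$ of $z(m)$ using $\OO(\log(1/\eps))$ queries. Another $25$ queries give $\Phi(m,\tilde z(m))$, which is within $\delta$ of $\varphi(m)$ by~\eqref{eq:Phi}.

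We run a binary search that maintains anchors $a<b$ with
\[
\varphi(a)>0\qquad\text{and}\qquad\varphi(b)\le2\delta .
\]
By Lemma~\ref{lem:phi}, we can start with $a=0$ and $b=1$. At the midpoint $m$, we set $a=m$ if $\Phi(m,\tilde z(m))>\delta$, and $b=m$ otherwise. Both choices preserve the invariant. After $\OO(\log(1/\eps))$ steps we have $b-a\le\gamma\delta/68$, and then $0<\varphi(a)\le3\delta$ by Lemma~\ref{lem:phi}. By Lemma~\ref{lem:hall}, the cuts of $(a,z(a))$ form a division with a $4\delta$-envy-free allocation.

Each cut of $(a,\tilde z(a))$ is within $\delta/4$ of the corresponding exact cut. Move each of these approximate cuts to the nearest point of $[0,1]$, and sort them. Since the exact cuts are sorted and lie in $[0,1]$, the $j$th cut is still within $\delta/4$ of the $j$th exact cut, for every $j$. In the resulting division, every value is within $\delta/2$ of the corresponding value in the exact division. The same assignment of pieces therefore has envy at most $5\delta=\eps$. We query the $25$ values of this division and output an assignment with the least maximum envy. The total number of queries is $\OO(\log^2(1/\eps))$.
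\end{proof}

\paragraph{Running time.}
The set $K$ in Lemma~\ref{lem:median} need not be listed. Whether a grid point survives $t$ rounds depends only on how its coordinates compare with those of the $t$ queried points. So $K$ is a disjoint union of at most $(2t+1)^3$ boxes of grid points, and a median on the grid can be found by counting and binary search. Each threshold $\theta_i$ is computed by sorting four values and doing rational arithmetic. The algorithm therefore runs in polynomial time when the valuations can be evaluated in polynomial time and $\eps$ is given in binary.

\end{document}
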